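\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem-nonum}{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\def\Imag{\operatorname{Im}}
\def\Log{\operatorname{Log}}
\def\Real{\operatorname{Re}}

\begin{document}

\title[The Mahler measure of trinomials]{The Mahler measure of trinomials: arbitrary coefficients and the spectrum in height $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voutier has determined which trinomials of height $1$ have Mahler measure below
$\rho=M(x+y+1)$, and has found two terms of an expansion for the difference. We
obtain the expansion to all orders for arbitrary complex coefficients, with an
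explicit error that is uniform in the exponents. We also find the best possible
bound for $|\log M(az^{n}+bz^{k}+c)-\log M(ax+by+c)|$, for every $n$ and $k$.
In height $1$ we compare the trinomials with each other. Exactly one pair of
inequivalent trinomials has equal measures, those with $3\mid(n+k)$ are ordered
by an explicit rule, and the $j$-th value from either end of the spectrum has
logarithm $\log\rho\pm1/(16j)+O(j^{-3/2})$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Mahler measure}, $M(P)$, of a non-zero complex polynomial in one or more
variables is the geometric mean of $|P|$ over the unit torus. In one variable,
Jensen's formula gives
\[
M\Bigl(a\prod_{i}(z-z_{i})\Bigr)=|a|\prod_{i}\max\{1,|z_{i}|\}.
\]
Smyth \cite{Sm} showed that the least Mahler measure of a non-reciprocal
$P\in\bbZ[z]$ with $P(0)\neq0$ is attained by a trinomial, namely $z^{3}-z-1$.

In this paper
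\[
P(z)=az^{n}+bz^{k}+c,\qquad abc\neq0,\quad 0<k<n,\quad \gcd(n,k)=1,\quad \ell=n-k,
\]
and we study
\[
\Delta(P)=\log M(P)-\log M(ax+by+c).
\]
The last term is known in closed form, by work of Cassaigne and Maillot \cite{Mai}.
We say that $P$ has \emph{height $1$} if $a,b,c=\pm1$. Then
$M(ax+by+c)=\rho=1.381356\ldots$, and it is enough (see Section~\ref{sect:prelim})
to consider $n\geq2k$ and the trinomials $P_{n,k}^{\varepsilon}$, $\varepsilon=\pm1$,
given by
\[
P_{n,k}^{+}(z)=z^{n}+z^{k}+1,\qquad P_{n,k}^{-}(z)=z^{n}-z^{k}-(-1)^{n}.
\]

\subsection{Conjectures and Questions}

Smyth conjectured (see \cite{F}) that $M(P_{n,k}^{+})<\rho$ exactly when
$3\mid(n+k)$, and that $M(P_{n,k}^{-})<\rho$ exactly when $3\nmid(n+k)$. According
to a conjecture of Flammang \cite{F}, which refines one of Boyd \cite{Boyd}, these
trinomials supply all the measures below $\rho$ of non-reciprocal algebraic numbers.

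Two questions lie beyond Smyth's conjecture. What takes the place of the congruence
modulo $3$ for other coefficients? And in height $1$, how do the measures compare
with one another, rather than with their limit?

\subsection{Previous Work}

In height $1$, the leading term of $\Delta$ is due to Boyd \cite{Boyd} for
$z^{n}+z+1$, and to Duke \cite{Du} and Flammang \cite{F} when $k$ is small compared
with $n$. Voutier \cite{V} proved Smyth's conjecture, using a computer for $n<24$.
He also found the terms of order $n^{-2}$ and $n^{-3}$, with error $O(k^{2}/n^{4})$.

For general coefficients, Flammang and Voutier \cite[\S1.2]{FV} evaluated $M(P)$
when one of $|a|,|b|,|c|$ is at least the sum of the other two. In the remaining
case, which contains height $1$, they obtained only the limit as $n\to\infty$.
Condon's expansion \cite{Con} of $\log M(F(z,z^{n}))$ applies to that case when
$k=1$ and the coefficients are fixed. The general bound of
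\cite[Theorem~4.1]{BGMP} gives $\Delta=O(n^{-1/2}\log^{2}n)$ for all coefficients.

\subsection{Results}

Call $P$ \emph{triangular} if $|a|,|b|,|c|$ are the sides of a non-degenerate
triangle. Let $A$ be its area and $\alpha,\beta,\gamma$ the angles opposite these
sides. If $P$ is not triangular, we let the angle opposite the longest side be $\pi$
and the other two be $0$. Put
\[
\nu=\frac{n\alpha+k\beta}{\pi},\qquad
\vartheta=\frac{1}{\pi}\arg\frac{(-1)^{\ell}a^{k}c^{\ell}}{b^{n}},\qquad
t_{\pm}=\left\{\frac{\nu\pm\vartheta}{2}\right\},
\]
where the braces denote the fractional part. For triangular $P$, also put
\[
\tau=|a/b|e^{i\gamma},\qquad Q=n\ell|a|^{2}+nk|c|^{2}-k\ell|b|^{2},\qquad
R=\frac{A\sqrt{Q}}{|abc|}.
\]
Let $B_{m}$ be the $m$-th Bernoulli polynomial, and define
\[
G_{0}(x)=\frac{1}{n(k-nx)},\qquad G_{j+1}(x)=\frac{x(1-x)}{k-nx}\,G_{j}'(x).
\]

\begin{theorem}
\label{thm:exp}
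Let $P\in\bbC[z]$ be triangular with $R\geq11$. For every integer $J\geq1$,
\[
\Delta(P)=\frac{1}{2\pi}\sum_{m=2}^{J+1}\frac{B_{m}(t_{+})+B_{m}(t_{-})}{m!}
\Imag\bigl((2\pi i)^{m}G_{m-2}(\tau)\bigr)+E_{J},
\]
where the term with $m=2$ equals $-(2\pi A/Q)(B_{2}(t_{+})+B_{2}(t_{-}))$ and
\[
|E_{J}|<\frac{2\pi A}{Q}\,J!\left(\frac{2}{R}\right)^{J}.
\]
If $|a|=|b|=|c|$, then $R$ may be replaced throughout by $0.8\sqrt{N}$, where
$N=n^{2}-nk+k^{2}$.
\end{theorem}

We always have $\sqrt{Q}\geq2An/|b|$. So for fixed coefficients
$E_{J}=O(n^{-J-2})$ uniformly in $k$, and the choice $J=\lfloor R/2\rfloor$ makes
the error exponentially small.

For $P_{n,k}^{\varepsilon}$, define $t\in[0,1)$ and $\chi\in(0,\pi/2]$ by
\begin{equation}
\label{eq:tchi}
e^{2\pi it}=\varepsilon e^{-2\pi i(n+k)/3},\qquad
\sin\chi=\frac{3\sqrt{3}\,nk\ell}{2N^{3/2}}.
\end{equation}
The case $J=4$ then reads
\begin{align}
\label{eq:height1}
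\Delta(P_{n,k}^{\varepsilon})={}&-\frac{\pi\sqrt{3}\,B_{2}(t)}{N}
-\frac{4\pi^{2}B_{3}(t)\cos\chi}{3N^{3/2}}\\
&-\frac{2\pi^{3}B_{4}(t)\cos2\chi}{\sqrt{3}\,N^{2}}
-\frac{4\pi^{4}B_{5}(t)\cos3\chi}{3N^{5/2}}+O(N^{-3}),\nonumber
\end{align}
with an absolute implied constant. The first two terms contain all six expansions
in the main theorem of \cite{V}.

Next we extend Smyth's rule for the sign. Note that $\vartheta\in\bbZ$ when $P$ is real.

\begin{theorem}
\label{thm:sign}
{\rm (a)} If $P$ is triangular, $R\geq11$ and $|B_{2}(t_{+})+B_{2}(t_{-})|\geq2/R$,
then $\Delta(P)$ and $B_{2}(t_{+})+B_{2}(t_{-})$ have opposite signs.

{\rm (b)} Let $P\in\bbR[z]$. If $\nu\in\{1,\ldots,n-1\}$, then $\Delta(P)<0$ when
$\nu+\vartheta$ is even and $\Delta(P)>0$ when it is odd. Among the trinomials
$P(rz)$ with $r>0$ and $0<\nu<n$, exactly $n-2$ have $\Delta=0$, one in each range
$j<\nu<j+1$ with $1\leq j\leq n-2$.

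{\rm (c)} Fix $a,b,c\in\bbZ$ whose absolute values are the sides of a non-degenerate
triangle that is not equilateral. The proportion of coprime pairs $0<k<n\leq X$ with
$\Delta(P)<0$ tends to $1-1/\sqrt{3}$ as $X\to\infty$.
\end{theorem}

The following bound needs no hypothesis and is attained for every $n$ and $k$.
Write $\kappa=k^{k}\ell^{\ell}/n^{n}$.

\begin{theorem}
\label{thm:bound}
For all non-zero $a,b,c\in\bbC$,
\[
|\Delta(P)|\leq\delta_{n,k}:=\sum_{q\geq1}\frac{\kappa^{q}}{qn}\binom{qn}{qk}
<\frac{\zeta(3/2)}{\sqrt{2\pi nk(n-k)}}.
\]
We have $|\Delta(P)|=\delta_{n,k}$ if and only if $P$ has a double zero on the unit
circle, as $kz^{n}-nz^{k}+\ell$ does.
\end{theorem}

Our last theorem concerns the second question.

\begin{theorem}
\label{thm:spec}
Let $(n,k)$ run through the coprime pairs with $n\geq2k>0$.

{\rm (a)} The numbers $M(P_{n,k}^{\pm})$ are pairwise distinct, with the single
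exception $M(z^{5}+z+1)=M(z^{3}-z+1)$.

{\rm (b)} List the pairs with $3\mid(n+k)$ by increasing $N=n^{2}-nk+k^{2}$, and
those with the same $N$ by decreasing $k$. Along this list, $M(P_{n,k}^{+})$
increases strictly to $\rho$ and $M(P_{n,k}^{-})$ decreases strictly to $\rho$.

{\rm (c)} Let $M_{1}^{-}<M_{2}^{-}<\cdots$ be the Mahler measures of trinomials of
height $1$ that are less than $\rho$, and $M_{1}^{+}>M_{2}^{+}>\cdots$ those that are
greater than $\rho$. Then
\[
\log M_{j}^{\pm}=\log\rho\pm\frac{1}{16j}+O\bigl(j^{-3/2}\bigr).
\]
\end{theorem}

\begin{rem-nonum}
The rule in (b) is false when $3\nmid(n+k)$. For large $n\equiv4\pmod{6}$,
\eqref{eq:height1} shows that the pair $(n+1,2)$ has both larger $N$ and larger
$|\Delta|$ than $(n,1)$. We have not found a closed rule that orders all the
trinomials, and we do not prove the conjectures of Boyd and Flammang.
\end{rem-nonum}

The use of Fourier series in this problem goes back to \cite{Boyd}, and the idea of
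moving a contour so that oscillation becomes decay is Voutier's \cite{V}. What we
add is a change of variable by a Schwarz--Christoffel map. It turns the integrand
into a function with positive imaginary part on a slit strip, so that
Carath\'eodory's inequality and the maximum principle can replace explicit Taylor
estimates. The number $\nu$ is the one that occurs in Bohl's theorem on the zeros of
a trinomial in a disc (see \cite{Bohl,TW}).

\section{Preliminaries}
\label{sect:prelim}

\subsection{Reductions}

Replacing $z$ by $z^{d}$ does not alter the Mahler measure, so nothing is lost by
assuming $\gcd(n,k)=1$. Call $P(z)$ \emph{equivalent} to $\pm P(\pm z)$ and
$\pm z^{n}P(\pm1/z)$; these all have the same measure. In height $1$, the set
$\{k,\ell\}$ and the sign $\varepsilon=a^{k}b^{n}c^{\ell}$ are invariant under
equivalence. The four trinomials $\pm P(\pm z)$ are distinct, and there are only
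eight choices of signs. Hence every class contains exactly one
$P_{n,k}^{\varepsilon}$ with $n\geq2k$.

For general $P$, put $x=-az^{\ell}/b$ and $y=-cz^{-k}/b$. Then
\begin{equation}
\label{eq:xy}
P(z)=bz^{k}(1-x-y),\qquad x^{k}y^{\ell}=\lambda:=(-1)^{n}a^{k}c^{\ell}b^{-n}.
\end{equation}
Since $\gcd(k,\ell)=1$, the map $z\mapsto(x,y)$ is a bijection from the unit circle
to the set of points on the torus $|x|=|a/b|$, $|y|=|c/b|$ with $x^{k}y^{\ell}=\lambda$.

\subsection{Notation}

Let $\bbH$ be the upper half-plane and $\Log$ the principal logarithm. Put
\begin{gather*}
W(x)=k\Log x+\ell\Log(1-x),\\
\Omega=\{w:-\pi\ell<\Imag w<\pi k\}\setminus(-\infty,\log\kappa].
\end{gather*}
The two lemmas of this section hold for all real $k,\ell>0$.

\begin{lemma}
\label{lem:map}
$W$ maps $\bbH$ conformally onto $\Omega$.
\end{lemma}

\begin{proof}
Describe $x\in\bbH$ by the angles $\gamma,\alpha,\beta$ at the vertices of the
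triangle $0,1,x$. Then
\begin{equation}
\label{eq:angles}
W(x)=k\log\sin\alpha+\ell\log\sin\gamma-n\log\sin\beta+i(k\gamma-\ell\alpha).
\end{equation}
For $-\pi\ell<\omega<\pi k$, the set $\Imag W=\omega$ is an open segment in the
$(\alpha,\gamma)$-plane. Along it $\Real W$ is strictly monotonic, because
$W'(x)=(k-nx)/(x(1-x))\neq0$. At the end where $\beta\to0$ it tends to $+\infty$. At
the other end it tends to $-\infty$ if $\omega\neq0$, and to $\log\kappa$ if $\omega=0$.
\end{proof}

Let $x(w)$ be the inverse map, and put
\[
G(w)=G_{0}(x(w)),\qquad p(w)=\Imag G(w)=\frac{\Imag x}{|k-nx|^{2}}>0.
\]
Then $G^{(j)}(w)=G_{j}(x(w))$ and, with $\sigma=\Real w$,
\begin{equation}
\label{eq:dx}
\frac{dx}{\ell x}=\Bigl(G(w)+\frac{1}{n\ell}\Bigr)dw,\qquad
\frac{\partial\gamma}{\partial\sigma}=\ell p,\qquad
\frac{\partial\alpha}{\partial\sigma}=kp.
\end{equation}
The intervals $(-\infty,0)$ and $(1,\infty)$ correspond to the upper and lower edges
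of the strip, and $(0,k/n]$ and $[k/n,1)$ to the upper and lower sides of the slit.
So $G$ has real boundary values, and we set $p=0$ on $\partial\Omega$. Near the tip
of the slit $G(w)=O(|w-\log\kappa|^{-1/2})$, and away from it $G$ is bounded. By
\eqref{eq:dx}, $p$ is integrable on every horizontal line.

To $P$ we attach
\[
\theta=\arg\lambda,\qquad \omega=\pi(k-\nu)=k\gamma-\ell\alpha,\qquad
w_{P}=\log|\lambda|+i\omega.
\]
Thus
\begin{equation}
\label{eq:tpm}
2\pi t_{\pm}\equiv-\omega\pm\theta\pmod{2\pi}.
\end{equation}
If $P$ is triangular, then $|1-\tau|=|c/b|$, $\Imag\tau=2A/|b|^{2}$ and
$Q=|b|^{2}|k-n\tau|^{2}$. Hence
\[
w_{P}=W(\tau)\in\Omega,\qquad p_{0}:=p(w_{P})=2A/Q.
\]
Moreover, by \eqref{eq:xy}, a zero of $P$ on the unit circle satisfies
\begin{equation}
\label{eq:zero}
x=\tau\ \text{ and }\ \lambda=e^{w_{P}},\qquad\text{or}\qquad
x=\overline{\tau}\ \text{ and }\ \overline{\lambda}=e^{w_{P}}.
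\end{equation}

\begin{lemma}
\label{lem:radius}
If $P$ is triangular, the distance from $w_{P}$ to $\partial\Omega$ is at least $R$.
If $|a|=|b|=|c|$, it is at least $0.8\sqrt{N}$.
\end{lemma}

\begin{proof}
By Koebe's one-quarter theorem, the distance is at least
$\frac12|W'(\tau)|\Imag\tau=R$.

In the equilateral case $w_{P}=\pi i(k-\ell)/3$. Both edges are further than
$n>\sqrt{N}$ from this point, and the nearest point of the slit is its tip. With
$v=(\ell-k)/n$, we have $N=n^{2}(3+v^{2})/4$ and
\[
-\frac{\log\kappa}{n}=\log2-\sum_{j\geq1}\frac{v^{2j}}{2j(2j-1)}\geq(1-v^{2})\log2.
\]
Therefore
\begin{align*}
\frac{|w_{P}-\log\kappa|^{2}-0.64N}{n^{2}}
&\geq\frac{\pi^{2}v^{2}}{9}+(1-v^{2})^{2}\log^{2}2-0.16(3+v^{2})\\
&\geq0.00045-0.0243v^{2}+0.48v^{4}>0.\qedhere
\end{align*}
\end{proof}

\section{A Contour Formula}
\label{sect:contour}

Fix $|a|$, $|b|$ and $|c|$. By \eqref{eq:xy}, $\Delta$ is then a continuous even
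function of $\theta$ with mean zero. For $q\geq1$, its $q$-th Fourier coefficient,
$F_{q}$, is the mean of $\log|1-x-y|\,e^{-iq(k\arg x+\ell\arg y)}$ over the torus.
We have
\begin{equation}
\label{eq:fourier}
\Delta(P)=2\sum_{q\geq1}F_{q}\cos q\theta
\end{equation}
provided that $\sum|F_{q}|<\infty$, as will be the case whenever we use this.

\begin{lemma}
\label{lem:contour}
Let $P$ be triangular. Let $\Gamma$ be a polygonal path that comes horizontally from
$\Real s=-\infty$ and ends at $0$, with $w_{P}+\Gamma\subset\Omega$. Then
\[
F_{q}=-\frac{1}{2\pi q}\Imag\left\{e^{iq\omega}\int_{\Gamma}e^{qs}G(w_{P}+s)\,ds
+e^{-iq\omega}\int_{0}^{\infty}e^{-qs}G(w_{P}+s)\,ds\right\}.
\]
If $\omega=0$, we may also take $\Gamma=(-\infty,0]$, using the upper side of the slit.
\end{lemma}

\begin{proof}
First average over $y$. By the logarithmic series, the mean is
$-|\lambda|^{q}e^{-qW(x)}/(2q\ell)$ if $|1-x|>|y|$, and is the complex conjugate of
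$-|\lambda|^{-q}e^{qW(x)}/(2q\ell)$ if $|1-x|<|y|$. The second case occurs when
$|\arg x|<\gamma$. Put $r=|a/b|$ and pair $x$ with $\overline{x}$. This gives
\begin{equation}
\label{eq:arcs}
F_{q}=-\frac{1}{2\pi q}\Imag\left\{
\int_{r}^{re^{i\gamma}}\frac{e^{qW(x)}}{|\lambda|^{q}}\frac{dx}{\ell x}
+\int_{re^{i\gamma}}^{-r}\frac{|\lambda|^{q}}{e^{qW(x)}}\frac{dx}{\ell x}\right\},
\end{equation}
along arcs in $\bbH$.

The first integrand is a real polynomial, so its lower limit may be moved to any
real number. The second is a real rational function with poles only at $0$ and $1$,
and is $O(|x|^{-3})$ at infinity. So its upper limit may be moved to $\infty$. By
Cauchy's theorem, we may use the paths $x(w_{P}+\Gamma)$ and $x(w_{P}+[0,\infty))$.
Now substitute \eqref{eq:dx}. The constant $1/(n\ell)$ contributes
$2\cos(q\omega)/(qn\ell)$ inside the braces, which is real.
\end{proof}

\begin{lemma}
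\label{lem:integer}
Suppose that $\nu\in\bbZ$, where $P$ need not be triangular. Then
\begin{equation}
\label{eq:positive}
\Delta(P)=\frac{1}{\pi}\int_{-\infty}^{\infty}p(w_{P}+s)
\log\bigl|1-e^{\pi i(\nu+\vartheta)}e^{-|s|}\bigr|\,ds.
\end{equation}
If $|b|\geq|a|+|c|$, then also
\begin{equation}
\label{eq:FV}
\Delta(P)=-\sum_{q\geq1}\frac{|\lambda|^{q}}{qn}\binom{qn}{qk}\cos q\theta.
\end{equation}
\end{lemma}

Formula \eqref{eq:FV} is due to Flammang and Voutier \cite{FV}.

\begin{proof}
If $\nu=0$ or $n$, then $|c|\geq|a|+|b|$ or $|a|\geq|b|+|c|$. Both Mahler measures
equal $\max\{|a|,|c|\}$, and both sides of \eqref{eq:positive} vanish. In the other
cases we claim that
\[
F_{q}=-\frac{\cos q\omega}{2\pi q}\int_{-\infty}^{\infty}e^{-q|s|}p(w_{P}+s)\,ds.
\]
For triangular $P$ this is Lemma~\ref{lem:contour} with $\Gamma=(-\infty,0]$, as
$e^{i\omega}=\pm1$. If $|b|\geq|a|+|c|$, then $\omega=0$, $|\lambda|\leq\kappa$, and
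\eqref{eq:arcs} holds with $\gamma=0$ and $0<r<1$. Only the second integral is
present, and the claim follows when we move its limits to $k/n$ and $\infty$. Summing
\eqref{eq:fourier} and using \eqref{eq:tpm} gives \eqref{eq:positive}.

In the last case, $F_{q}$ is also $-|\lambda|^{q}/(2q\ell)$ times the coefficient of
$x^{qk}$ in $(1-x)^{-q\ell}$. This gives \eqref{eq:FV}.
\end{proof}

We shall also need the effect of rescaling $z$, which leaves $\lambda$ and
$\vartheta$ unchanged. Let $D(u)$ and $\nu(u)$ be the values of $\Delta$ and $\nu$
for $P(e^{u}z)$.

\begin{lemma}
\label{lem:scale}
The function $\nu(u)$ is continuous and non-decreasing, with range $[0,n]$. The
function $D(u)$ is continuous and vanishes for large $|u|$. Its left and right
derivatives are $Z_{-}(u)-\nu(u)$ and $Z_{+}(u)-\nu(u)$, where $Z_{-}(u)$ and
$Z_{+}(u)$ count the zeros of $P$ in $|z|<e^{u}$ and in $|z|\leq e^{u}$.
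\end{lemma}

\begin{proof}
By Jensen's formula, $\log M(P(e^{u}z))$ is convex, with one-sided derivatives
$Z_{\pm}(u)$. Its mean over $\theta$ is $\log M(ae^{nu}x+be^{ku}y+c)$, which is
therefore convex as well. Now $\log M(ax+by+c)$ is the mean of
$\log\max\{|a|,|by+c|\}$ over $|y|=1$, so its derivative with respect to $\log|a|$ is
$\alpha/\pi$. In the same way, its derivative with respect to $\log|b|$ is
$\beta/\pi$. The angles are continuous in the coefficients, so the second convex
function has derivative $\nu(u)$. Finally, $\nu(u)$ is $0$ for large negative $u$ and
$n$ for large positive $u$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exp} and \ref{thm:sign}}
\label{sect:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We use only that $R\geq11$ and that $\Omega$ contains the disc $|w-w_{P}|<R$. So by
Lemma~\ref{lem:radius} the proof covers both choices of $R$.

If $\omega\geq0$, let $\Gamma$ run horizontally from the left to $Re^{5\pi i/6}$ and
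then straight to $0$. If $\omega<0$, take the mirror image of this path. In the
first case the edges of $\Omega-w_{P}$ lie in $|\Imag s|\geq R$, and the slit lies in
$\{|s|\geq R,\ \Imag s\leq0\}$. Hence $w_{P}+\Gamma$ stays at distance at least $R/2$
from $\partial\Omega$, and the second case is symmetric. The same bound holds for
$w_{P}+[0,\infty)$, because $\Omega+s\subset\Omega$ for $s>0$.

Since $\Imag G>0$, Carath\'eodory's coefficient inequality gives
\[
|G^{(j)}(w)|\leq2\,j!\,(2/R)^{j}p(w)\qquad(j\geq1)
\]
on both paths. Let $u$ denote arc length measured from $w_{P}$. The case $j=1$ shows
that $p\leq p_{0}e^{4u/R}$. Also $|\Real s|\geq\sqrt{3}\,u/2$, and
$\sqrt{3}\,q/2-4/R\geq q/2$ for $q\geq1$. So each of
\[
\int_{\Gamma}e^{qs}G^{(J)}(w_{P}+s)\,ds,\qquad
\int_{0}^{\infty}e^{-qs}G^{(J)}(w_{P}+s)\,ds
\]
has modulus at most $4\,J!\,(2/R)^{J}p_{0}/q$.

Integrate by parts $J$ times in Lemma~\ref{lem:contour}. By the same estimates there
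is no contribution from infinity, and we find that
\[
\left|F_{q}+\frac{1}{2\pi}\sum_{m=2}^{J+1}\Imag\left\{G_{m-2}(\tau)
\left(\frac{e^{-iq\omega}}{q^{m}}+\frac{e^{iq\omega}}{(-q)^{m}}\right)\right\}\right|
\leq\frac{4\,J!\,(2/R)^{J}p_{0}}{\pi q^{J+2}}.
\]
We insert this in \eqref{eq:fourier}. By \eqref{eq:tpm},
$2e^{-iq\omega}\cos q\theta=e^{2\pi iqt_{+}}+e^{2\pi iqt_{-}}$, and
\[
\sum_{q\neq0}\frac{e^{2\pi iqt}}{q^{m}}=-\frac{(2\pi i)^{m}}{m!}B_{m}(t)
\qquad(0\leq t<1).
\]
This gives the stated main terms. The error is at most
$(8\zeta(3)/\pi)\,J!\,(2/R)^{J}p_{0}$. Since $8\zeta(3)<\pi^{2}$ and
$\Imag G_{0}(\tau)=p_{0}=2A/Q$, the theorem follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:height1}]
Here $\tau=e^{\pi i/3}$, $\nu=(n+k)/3$ and $e^{\pi i\vartheta}=(-1)^{n+k}\varepsilon$,
so $t_{+}=t_{-}=t$. Put $\xi=k-n\tau$. Then $|\xi|^{2}=N$ and
\[
2\xi^{3}=(n-2k)(n+k)(2n-k)+3\sqrt{3}\,ink\ell=2N^{3/2}e^{i\chi}.
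\]
From the definition of $G_{1}$, we have $G'=\Psi(G)$, where
$\Psi(X)=nk\ell X^{3}+(k-\ell)X^{2}-X/n$. We use the identities
$k-\ell=\xi+\overline{\xi}$, $\xi-\overline{\xi}=-i\sqrt{3}\,n$ and
$3k\ell=N-(k-\ell)^{2}$. At $X=G(w_{P})=1/(n\xi)$ they give
\begin{equation}
\label{eq:Psi}
\Psi=\xi^{-3},\quad\Psi'=-i\sqrt{3}\,N\xi^{-3},\quad
\Psi''=-2N^{2}\xi^{-3},\quad\Psi'''=6nk\ell.
\end{equation}
Since $G''=\Psi\Psi'$ and $G'''=\Psi(\Psi'^{2}+\Psi\Psi'')$,
\begin{equation}
\label{eq:G123}
G_{1}(\tau)=\frac{e^{-i\chi}}{N^{3/2}},\qquad
G_{2}(\tau)=-\frac{i\sqrt{3}\,e^{-2i\chi}}{N^{2}},\qquad
G_{3}(\tau)=-\frac{5e^{-3i\chi}}{N^{5/2}}.
\end{equation}
Now apply Theorem~\ref{thm:exp} with $J=4$. The finitely many pairs with
$0.8\sqrt{N}<11$ affect only the implied constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(a) This is the case $J=1$ of Theorem~\ref{thm:exp}.

(b) The logarithm in \eqref{eq:positive} is negative when $\nu+\vartheta$ is even and
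positive when it is odd. This proves the first assertion.

As $\lambda$ is real, \eqref{eq:zero} shows that $P(e^{u}z)$ has no zero on the unit
circle unless $\nu(u)\in\bbZ$. So on each interval where $j<\nu(u)<j+1$, the counts
$Z_{\pm}(u)$ are equal to one fixed integer, and $D$ is strictly monotonic by
Lemma~\ref{lem:scale}. It vanishes for $\nu=0,n$ and alternates in sign for
$\nu=1,\ldots,n-1$. The second assertion follows.

(c) The three angles have rational cosines, so any of them that lies in $\pi\bbQ$ is
$\pi/3$, $\pi/2$ or $2\pi/3$. The triangle is not equilateral, so $\alpha/\pi$ or
$\beta/\pi$ is irrational. Hence $t_{+}=t_{-}=\{nu+kv\}$ for constants $u$ and $v$
that are not both rational.

For integers $h\neq0$ and $d\geq1$, the sum of $e^{2\pi ihd(nu+kv)}$ over
$0<k<n\leq X/d$ is $O_{h,d}(X)$ and has modulus at most $X^{2}/d^{2}$. By M\"obius
inversion and Weyl's criterion, $t_{+}$ is uniformly distributed as $(n,k)$ runs
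through the coprime pairs. Now $R\to\infty$ with $n$, and $B_{2}(t)=t^{2}-t+1/6$ is
positive on a subset of $[0,1)$ of measure $1-1/\sqrt{3}$. So (c) follows from (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}

For $w$ in the closure of $\Omega$, put
\[
U(w)=\frac{1}{\pi}\int_{-\infty}^{\infty}L(s)p(w+s)\,ds,\qquad
L(s)=-\log\bigl(1-e^{-|s|}\bigr).
\]

\begin{lemma}
\label{lem:U}
We have $U(w)\leq\delta_{n,k}$, with equality only at $w=\log\kappa$.
\end{lemma}

\begin{proof}
We begin on the real line. There $U$ is continuous, because $L^{3}$ and $p^{3/2}$ are
integrable. Comparing \eqref{eq:positive} with \eqref{eq:FV} for
$\lambda=e^{\sigma}\leq\kappa$ gives
\[
U(\sigma)=\sum_{q\geq1}\frac{e^{q\sigma}}{qn}\binom{qn}{qk}\qquad(\sigma\leq\log\kappa).
\]
This increases strictly to $\delta_{n,k}$.

At a point $\sigma=\log\kappa+v^{2}$ with $v>0$, the angles are $\alpha=k\varphi$,
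$\gamma=\ell\varphi$ and $\beta=\pi-n\varphi$ with $0<\varphi<\pi/n$, and
$p\,d\sigma=d\varphi$ by \eqref{eq:dx}. From \eqref{eq:angles} and the product formula
for the sine,
\[
v^{2}=\sum_{j\geq1}\frac{\zeta(2j)}{j\pi^{2j}}
\bigl(n^{2j+1}-k^{2j+1}-\ell^{2j+1}\bigr)\varphi^{2j}.
\]
Thus $v$ is the Euclidean norm of a sequence of non-negative, increasing, convex
functions of $\varphi$. So it is convex, and $\mu(v)=d\varphi/dv$ is positive and
non-increasing.

For $\eta>0$, we have $\pi U(\log\kappa+\eta)=\int_{0}^{\infty}L(v^{2}-\eta)\mu(v)\,dv$.
The singularity is logarithmic and $\mu$ is smooth, so the derivative is a principal
value. With
\[
K(v)=\mu(v)\frac{|v^{2}-\eta|}{e^{|v^{2}-\eta|}-1},
\]
the substitution $v\mapsto\eta/v$ on $(0,\sqrt{\eta})$ gives
\[
\pi U'(\log\kappa+\eta)=\mathrm{p.v.}\!\int_{0}^{\infty}\frac{K(v)}{v^{2}-\eta}\,dv
=\int_{\sqrt{\eta}}^{\infty}\frac{K(v)-K(\eta/v)}{v^{2}-\eta}\,dv.
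\]
For $v>\sqrt{\eta}$, we have $\eta/v<v$ and $|(\eta/v)^{2}-\eta|<v^{2}-\eta$. Since
$s/(e^{s}-1)$ decreases, $K(v)<K(\eta/v)$. So $U$ decreases strictly to the right of
$\log\kappa$, and the lemma holds on $\bbR$.

In the strip $0<\Imag w<\pi k$, the angle $\alpha=-\arg(1-x(w))$ is bounded and
harmonic. It is continuous up to the boundary and vanishes on the upper edge, and on
$\bbR$ it is an indefinite integral of $kp$. Its values on the line $\Imag w=\omega$
are therefore the convolution of its values on $\bbR$ with a positive Poisson kernel
of mass $1-\omega/(\pi k)$. By \eqref{eq:dx} the same is true of $p$, and hence of
$U$. So $U<\delta_{n,k}$ in this strip. In the lower strip we use $\gamma$ in place
of $\alpha$, and on the two edges $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Stirling's formula gives $\binom{qn}{qk}\kappa^{q}<\sqrt{n/(2\pi qk\ell)}$, and the
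upper bound for $\delta_{n,k}$ follows. By \eqref{eq:xy}, $z$ is a double zero of $P$
exactly when $(x,y)=(k/n,\ell/n)$. So there is one on the unit circle if and only if
\begin{equation}
\label{eq:double}
|a/b|=k/n,\qquad|c/b|=\ell/n,\qquad\lambda=\kappa.
\end{equation}
In this case $\Delta=-\delta_{n,k}$ by \eqref{eq:FV}. We show in three steps that
$|\Delta|<\delta_{n,k}$ in every other case.

\smallskip
\noindent$\bullet$ Integral $\nu$. By \eqref{eq:positive}, $|\Delta(P)|\leq U(w_{P})$,
which is less than $\delta_{n,k}$ unless $w_{P}=\log\kappa$. This point is not in
$\Omega$, so then $|b|\geq|a|+|c|$ and $|\lambda|=\kappa$. The first two conditions
in \eqref{eq:double} follow from the inequality of the arithmetic and geometric
means. If the third fails, then \eqref{eq:FV} gives $|\Delta|<\delta_{n,k}$.

\smallskip
\noindent$\bullet$ A zero on the unit circle. For $\tau\in\overline{\bbH}$, put
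\[
P_{\tau}(z)=\tau z^{n}-z^{k}+1-\tau,\qquad V(\tau)=-\Delta(P_{\tau}).
\]
The Mahler measure is continuous in the coefficients, and $\Delta$ is unchanged by
multiplying them by a constant. So $V$ is continuous on
$\overline{\bbH}\cup\{\infty\}$, with value $0$ at $0$, $1$ and $\infty$.

Let $S\subset\bbH$ be the open set where $\nu\notin\bbZ$. For $\tau\in S$,
\eqref{eq:zero} shows that $z=1$ is the only zero of $P_{\tau}$ on the unit circle,
and it is simple. Hence $\log M(P_{\tau})=\log M(P_{\tau}/(z-1))$ is harmonic on $S$.
As $\log M(\tau x-y+1-\tau)$ is subharmonic, so is $V$. By the first step,
$V\leq\delta_{n,k}$ on $\partial S$, with equality only at $\tau=k/n$. The maximum
principle now gives $V<\delta_{n,k}$ on $S$.

\smallskip
\noindent$\bullet$ The general case. Let $u$ be any point where $|D|$ attains its
maximum, and suppose that $\nu(u)\notin\bbZ$. By Lemma~\ref{lem:scale}, neither
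one-sided derivative of $D$ vanishes at $u$. So $Z_{-}(u)<Z_{+}(u)$, and $u$ is a
minimum of $D$ with $D(u)<0$. In particular, $P(e^{u}z)$ has a zero on the unit
circle. After rotating $z$, dividing by a constant and, if necessary, conjugating the
coefficients, it becomes $P_{\tau}$ with $\tau\in S$. Hence
$|D(u)|=V(\tau)<\delta_{n,k}$.

Together with the first step, this shows that $|D|\leq\delta_{n,k}$ everywhere. If
$|D(0)|=\delta_{n,k}$, we may take $u=0$. Then $\nu\in\bbZ$, and \eqref{eq:double}
holds by the first step.
\end{proof}

\section{Proof of Theorem~\ref{thm:spec}}

In this section $k\leq\ell$, $R=0.8\sqrt{N}$, $w_{P}=\pi i(k-\ell)/3$ and
$p_{0}=\sqrt{3}/(2N)$. We prove (b) first, as it is used in the proof of (a). Put
\[
\Phi(v)=\frac{1}{2p_{0}R}\int_{-Rv}^{Rv}p(w_{P}+s)\,ds,\qquad
Y=-\cos2\chi=\frac{27(nk\ell)^{2}}{2N^{3}}-1.
\]

\begin{lemma}
\label{lem:Phi}
{\rm (a)} For $0\leq v<1$,
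\[
\Phi(v)=v+\sum_{j\geq1}h_{j}(Y)\frac{v^{2j+1}}{2j+1},
\]
where the $h_{j}$ are polynomials that do not depend on $n$ or $k$. We have
$h_{1}(Y)=0.64Y$, and $|h_{j}|\leq2$ and $|h_{j}'|\leq2j^{2}$ on $[-1,1]$.

{\rm (b)} For all $v\geq0$, we have $0\leq\Phi(v)\leq5\pi/8$ and
\[
v-0.36v^{3}\leq\Phi(v)\leq v+0.22v^{3}+1.3v^{5}.
\]
\end{lemma}

\begin{proof}
(a) Put $g(s)=1+(G(w_{P}+s)-G(w_{P}))/(ip_{0})$, so that $\Real g=p/p_{0}$. By
\eqref{eq:Psi}, the equation $G'=\Psi(G)$ becomes
\[
g'=-\frac{(g^{3}+3g)\sin\chi+i(3g^{2}+1)\cos\chi}{2\sqrt{3N}},\qquad g(0)=1.
\]
By induction, $N^{j/2}g^{(j)}(0)$ is a form of degree $j$ in $\sin\chi$ and
$i\cos\chi$ with fixed real coefficients. So $h_{j}=R^{2j}\Real g^{(2j)}(0)/(2j)!$ is
a polynomial in $Y$ of degree at most $j$, and $h_{1}=0.64Y$ by \eqref{eq:G123}.

Let $h(u)=1+\sum_{j\geq1}h_{j}u^{j}$. Then $h(v^{2})$ is the mean of the four
functions $g(\pm Rv)$ and $\overline{g(\pm R\overline{v})}$. By
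Lemma~\ref{lem:radius}, $h$ is holomorphic with positive real part in the unit disc.
Hence $|h_{j}|\leq2$, and $\Phi'(v)=h(v^{2})$ for $0\leq v<1$. This holds for all real
$0<k\leq\ell$, so $|h_{j}|\leq2$ on the whole of $[-1,1]$. Markov's inequality for
polynomials gives the bound for $h_{j}'$.

(b) Along $w_{P}+\bbR$, we have $\gamma=\pi/3+\ell\varphi$ and $\beta=\pi/3-n\varphi$
with $d\varphi=p\,ds$. So the integral of $p$ is at most $(\pi/3)(1/\ell+1/n)$. With
$r=n/\ell+\ell/n\leq5/2$, we have $N(1/\ell+1/n)^{2}=(r-1)(r+2)\leq27/4$. Thus
$\Phi\leq5\pi/8$.

Since $h$ has real coefficients, Herglotz's theorem writes $h(u)$ as the mean of
$(1-u^{2})/(1-2uy+u^{2})$ for a probability measure on $-1\leq y\leq1$. The mean of
$2y$ is $h_{1}$. By convexity in $y$,
\[
h(u)\geq\frac{1-u^{2}}{1+0.64u+u^{2}}\geq1-1.08u\qquad(0\leq u<1).
\]
So $\Phi'(v)\geq1-1.08v^{2}$ for $v<1$. This is also true for $v\geq1$, because
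$\Phi'\geq0$. The lower bound follows by integration.

The function $v^{-5}\sum_{j\geq2}2v^{2j+1}/(2j+1)$ increases, and equals $1.28\ldots$
at $v=0.925$. So (a) gives the upper bound for $v\leq0.925$. For larger $v$, we have
$v+0.22v^{3}+1.3v^{5}>1.97>5\pi/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}(b)]
Let $3\mid(n+k)$ and fix $\varepsilon$. Then $\nu\in\bbZ$ and
$e^{\pi i(\nu+\vartheta)}=\varepsilon$. Integrating \eqref{eq:positive} by parts gives
\begin{equation}
\label{eq:byparts}
-\varepsilon\Delta=|\Delta|=\frac{\sqrt{3}\,R}{\pi N}\,\mathcal{I},\qquad
\mathcal{I}=\int_{0}^{\infty}\frac{\Phi(s/R)}{e^{s}-\varepsilon}\,ds.
\end{equation}
We must show that $|\Delta|$ decreases strictly to $0$ along the list.

The integral $I_{m}=\int_{0}^{\infty}s^{m}(e^{s}-\varepsilon)^{-1}ds$ equals
$m!\,\zeta(m+1)$ if $\varepsilon=1$, and $1-2^{-m}$ times this if $\varepsilon=-1$. In
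both cases,
\[
I_{3}/I_{1}<6.91,\quad I_{5}/I_{1}<144,\quad I_{3}>5.68,\quad I_{5}<123,\quad I_{7}<5061.
\]

\smallskip
\noindent$\bullet$ Different values of $N$. By Lemma~\ref{lem:Phi}(b),
\begin{equation}
\label{eq:sandwich}
\frac{1}{N}-\frac{3.9}{N^{2}}\leq\frac{\pi|\Delta|}{\sqrt{3}\,I_{1}}
\leq\frac{1}{N}+\frac{2.4}{N^{2}}+\frac{460}{N^{3}}.
\end{equation}
Since $N=(n+k)^{2}-3nk$ is odd and $nk\equiv-1\pmod{3}$, we have
$N\equiv3\pmod{18}$. If $N\geq21$ and $N_{1}=N+18$, then
\[
\frac{3.9N_{1}}{N}+\frac{2.4N}{N_{1}}+\frac{460N}{N_{1}^{2}}<7.3+2.4+6.4<18.
\]
Dividing by $NN_{1}$, we see that the lower bound in \eqref{eq:sandwich} at $N$
exceeds the upper bound at $N_{1}$, and so at every later value. For $N=3$ the
trinomials are $z^{2}+z+1$ and $z^{2}-z-1$. They have $|\Delta|>0.15$, whereas
\eqref{eq:sandwich} gives $|\Delta|<0.1$ for $N\geq21$.

\smallskip
\noindent$\bullet$ Equal values of $N$, with $N\geq651$. We distinguish the two pairs
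by subscripts, with $k_{1}>k_{2}$. By \eqref{eq:byparts}, we need
$\mathcal{I}_{1}>\mathcal{I}_{2}$. Put
$\Pi_{i}=n_{i}k_{i}\ell_{i}=k_{i}(N-k_{i}^{2})$. As $3k_{1}^{2}\leq N$, we have
$\Pi_{1}\geq2k_{1}N/3$ and
\[
\Pi_{1}-\Pi_{2}=(k_{1}-k_{2})(N-k_{1}^{2}-k_{1}k_{2}-k_{2}^{2})
\geq N-3k_{1}^{2}\Bigl(1-\frac{2}{3k_{1}}\Bigr)\geq\frac{2N}{3k_{1}}.
\]
Hence $Y_{1}-Y_{2}\geq6/N=3.84/R^{2}$. For $0\leq v\leq0.8$, the bound for $h_{j}'$
and the inequality $\sum_{j\geq3}j(0.64)^{j-3}<13.3$ give
\[
\Phi_{1}(v)-\Phi_{2}(v)\geq(Y_{1}-Y_{2})\bigl(0.213v^{3}-1.6v^{5}-13.3v^{7}\bigr).
\]
For $v>0.8$, the right side is negative and the left side is at least $-5\pi/8$.
Since $R^{2}>416.6$, it follows that
\begin{align*}
\mathcal{I}_{1}-\mathcal{I}_{2}
&\geq\frac{Y_{1}-Y_{2}}{R^{3}}
\left(0.213I_{3}-\frac{1.6I_{5}}{R^{2}}-\frac{13.3I_{7}}{R^{4}}\right)-2e^{-0.8R}\\
&\geq\frac{3.84\cdot0.34}{R^{5}}-2e^{-0.8R}>0.
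\end{align*}

\smallskip
\noindent$\bullet$ Equal values of $N$, with $N<651$. The pairs with a given $N$
correspond to the primitive Eisenstein integers of norm $N$, up to units and
conjugation. There is more than one only if $N$ has two distinct prime factors that
are $1$ modulo $3$. This leaves $N=273$, with $(n,k)=(19,8),(17,1)$, and $N=399$,
with $(n,k)=(23,10),(22,5)$. In both cases $Y_{1}-Y_{2}>1$ and $R^{2}>174.7$. Using
$|h_{j}|\leq2$ for $j\geq2$, we obtain
\[
\Phi_{1}(v)-\Phi_{2}(v)\geq0.213v^{3}-0.8v^{5}-1.6v^{7}\qquad(0\leq v\leq0.8).
\]
As before, $\mathcal{I}_{1}-\mathcal{I}_{2}\geq0.34R^{-3}-2e^{-0.8R}>0$.
\end{proof}

For (a) we use the theorem of Ljunggren \cite{Lj} and Tverberg \cite{Tv}. It states
that $P_{n,k}^{\varepsilon}=Ef$, where $E=z^{2}+z+1$ if $\varepsilon=1$ and
$3\mid(n+k)$, and $E=1$ otherwise. The factor $f$ is irreducible and not cyclotomic,
except that $f=1$ for $P_{2,1}^{+}$. In particular, $P_{2,1}^{+}$ is the only one of
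our trinomials with measure $1$.

The next lemma is contained in Garmi's \cite[Theorem~1.1]{Ga}. We recall the
argument, which is Osada's \cite{Os}.

\begin{lemma}
\label{lem:galois}
The Galois group of $f$ is the full symmetric group on its zeros.
\end{lemma}

\begin{proof}
A multiple zero $z$ of $P$ modulo a prime is non-zero and satisfies
$naz^{\ell}+kb=\ell bz^{k}+nc=0$. As $n$, $k$ and $\ell$ are pairwise coprime, the
prime divides none of them. So $z^{k}$ and $z^{\ell}$ are determined, and hence so is
$z$. It is a simple zero of $P'$, and thus only a double zero of $P$. Every inertia
group therefore acts on the zeros of $f$ trivially or by one transposition. These
groups generate the Galois group, by Minkowski's theorem, and a transitive group
generated by transpositions is symmetric.
\end{proof}

\begin{lemma}
\label{lem:units}
Let $f_{1}$ and $f_{2}$ be minimal polynomials of algebraic units, each with full
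symmetric Galois group. If $M(f_{1})=M(f_{2})>1$, then they have the same degree $d$,
and $f_{2}(z)$ is $\pm f_{1}(\pm z)$ or $\pm z^{d}f_{1}(\pm1/z)$.
\end{lemma}

\begin{proof}
Write $[u]$ for the class of $u$ in the $\bbQ$-vector space
$\overline{\bbQ}^{\times}\otimes\bbQ$. Let $u_{1},\ldots,u_{d}$ be the zeros of
$f_{1}$. Their classes sum to $0$ and are not all $0$. So their span, $V_{1}$, is the
standard representation of $S_{d}$ of dimension $d-1$, which is faithful and
absolutely irreducible. Define $V_{2}$ in the same way from the zeros $v_{i}$ of
$f_{2}$.

Both Galois modules contain $[M(f_{1})]\neq0$, so $V_{1}=V_{2}$. Hence the degrees
and the splitting fields agree. Taking traces, we see that every automorphism fixes
as many $u_{i}$ as $v_{i}$. The resulting automorphism of $S_{d}$ preserves
transpositions, so it is inner. We may therefore number the $v_{i}$ so that
$u_{i}\mapsto v_{i}$ commutes with the Galois group. Then $v_{1}\in\bbQ(u_{1})$ and,
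by Schur's lemma, $[v_{i}]=r[u_{i}]$ for some $r\in\bbQ$ and all $i$.

Let $T_{1}=\{i:|u_{i}|>1\}$ and $T_{2}=\{i:|v_{i}|>1\}$. These are non-empty proper
subsets of $\{1,\ldots,d\}$, and $\sum_{T_{1}}[u_{i}]=r\sum_{T_{2}}[u_{i}]$. So the
function $\mathbf{1}_{T_{1}}-r\mathbf{1}_{T_{2}}$ is constant, which forces $r=\pm1$.
Thus $v_{1}u_{1}^{-r}$ is a root of unity in $\bbQ(u_{1})$. For $d=2$ this field is
real. For $d\geq3$ it is not abelian, and $\bbQ$ is its only proper subfield. In both
cases $v_{1}=\pm u_{1}^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}(a)]
Let $P_{1}=E_{1}f_{1}$ and $P_{2}=E_{2}f_{2}$ be two different trinomials
$P_{n,k}^{\varepsilon}$ with the same measure. By Lemmas~\ref{lem:galois} and
\ref{lem:units}, we cannot have $E_{1}=E_{2}=1$, since $P_{1}$ and $P_{2}$ are
inequivalent. By (b), we cannot have $E_{1}=E_{2}=z^{2}+z+1$. So we may assume that
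$P_{1}=(z^{2}+z+1)f_{1}$, where $f_{1}$ is a trinomial equivalent to $P_{2}$.

If two consecutive exponents of $f_{1}$ differed by $3$ or more, this product would
have at least four terms. Hence $\deg f_{1}\leq3$. The only coprime pair with
$2<n\leq5$, $n\geq2k$ and $3\mid(n+k)$ is $(5,1)$. This gives
\[
z^{5}+z+1=(z^{2}+z+1)(z^{3}-z^{2}+1),
\]
and the last factor is equivalent to $z^{3}-z+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}(c)]
The classical lattice point estimate gives $2\pi X/\sqrt{3}+O(X^{1/3})$ Eisenstein
integers of norm at most $X$. We apply M\"obius inversion and divide by the twelve
symmetries. This shows that there are $X/(\pi\sqrt{3})+O(\sqrt{X})$ pairs $(n,k)$ with
$N\leq X$.

Multiplication by $\sqrt{-3}$ is a bijection from the primitive Eisenstein integers
of norm prime to $3$ to those of norm divisible by $3$, and it triples the norm. So,
with the same error term, one quarter of the pairs have $3\mid N$, that is,
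$3\mid(n+k)$.

By \eqref{eq:height1}, $\Delta=-\pi\sqrt{3}\,B_{2}(t)N^{-1}(1+O(N^{-1/2}))$, where
$B_{2}(t)$ is as follows.
\[
\begin{array}{c|cc}
&3\mid(n+k)&3\nmid(n+k)\\ \hline
\varepsilon=1&1/6&-1/18\\
\varepsilon=-1&-1/12&1/36
\end{array}
\]
Thus the inequality $|\Delta|\geq1/X$ amounts to
$N\leq\pi\sqrt{3}\,|B_{2}(t)|X+O(\sqrt{X})$. Up to $O(\sqrt{X})$, the numbers of
trinomials with $\Delta\leq-1/X$ and with $\Delta\geq1/X$ are therefore
\[
\left(\frac14\cdot\frac16+\frac34\cdot\frac1{36}\right)X=\frac{X}{16}
\qquad\text{and}\qquad
\left(\frac14\cdot\frac1{12}+\frac34\cdot\frac1{18}\right)X=\frac{X}{16}.
\]
By (a), the same estimates count the distinct measures. Taking
$1/X=|\log(M_{j}^{\pm}/\rho)|$, we obtain $X=16j+O(\sqrt{j})$, which is (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bohl} P. Bohl, \emph{Zur Theorie der trinomischen Gleichungen},
Math. Ann. \textbf{65} (1908), 556--566.

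\bibitem{Boyd} D. W. Boyd, \emph{Speculations concerning the range of Mahler's measure},
Canad. Math. Bull. \textbf{24} (1981), 453--469.

\bibitem{BGMP} F. Brunault, A. Guilloux, M. Mehrabdollahei and R. Pengo,
\emph{Limits of Mahler measures in multiple variables}, arXiv:2203.12259.

\bibitem{Con} J. D. Condon, \emph{Asymptotic expansion of the difference of two Mahler
measures}, J. Number Theory \textbf{132} (2012), 1962--1983.

\bibitem{Du} W. Duke, \emph{A combinatorial problem related to Mahler's measure},
Bull. Lond. Math. Soc. \textbf{39} (2007), 741--748.

\bibitem{F} V. Flammang, \emph{The Mahler measure of trinomials of height $1$},
J. Aust. Math. Soc. \textbf{96} (2014), 231--243.

\bibitem{FV} V. Flammang and P. Voutier, \emph{Properties of trinomials of height at
least $2$}, arXiv:2108.03393.

\bibitem{Ga} H. Garmi, \emph{Galois groups of trinomials with small coefficients},
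arXiv:2610.22764.

\bibitem{Lj} W. Ljunggren, \emph{On the irreducibility of certain trinomials and
quadrinomials}, Math. Scand. \textbf{8} (1960), 65--70.

\bibitem{Mai} V. Maillot, \emph{G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et
fibr\'es en droites int\'egrables}, M\'em. Soc. Math. Fr. \textbf{80} (2000).

\bibitem{Os} H. Osada, \emph{The Galois groups of the polynomials $X^{n}+aX^{l}+b$},
J. Number Theory \textbf{25} (1987), 230--238.

\bibitem{Sm} C. J. Smyth, \emph{On the product of the conjugates outside the unit circle
of an algebraic integer}, Bull. Lond. Math. Soc. \textbf{3} (1971), 169--175.

\bibitem{TW} T. Theobald and T. de Wolff, \emph{Norms of roots of trinomials},
arXiv:1411.6552.

\bibitem{Tv} H. Tverberg, \emph{On the irreducibility of the trinomials
$x^{n}\pm x^{m}\pm1$}, Math. Scand. \textbf{8} (1960), 121--126.

\bibitem{V} P. M. Voutier, \emph{Smyth's conjecture on the Mahler measure of
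non-reciprocal trinomials of height $1$}, arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
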